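# A short proof of the Chekanov–Schlenk classification of product tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chekanov and Schlenk classified product Lagrangian tori in tame, symplectically aspherical manifolds. Their proof rests on two appendices: a sharp area estimate for holomorphic curves, and a theorem on generating tuples of subgroups of ℝ. We replace the first by exchanging the torus with a monotone torus in an auxiliary factor ℂⁿ. We replace the second by a short Euclidean algorithm. A final section covers the part of their theorem that does not assume asphericity.

## 1. Statements

For $a\in\mathbb R_{>0}^n$ let $T(a)=\{z\in\mathbb C^n:\pi|z_j|^2=a_j\text{ for all }j\}$, and put
$$\underline a=\min_j a_j,\qquad m(a)=\#\{j:a_j=\underline a\},\qquad |a|=\sum_j a_j,\qquad \|a\|=|a|+\underline a .$$
Let $\Gamma(a)\subset\mathbb R$ be the group generated by the numbers $a_j-\underline a$. Write $a\simeq a'$ if $\underline a=\underline a'$, $m(a)=m(a')$ and $\Gamma(a)=\Gamma(a')$.

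Let $B(b)=\{\pi|z|^2\le b\}\subset\mathbb C^n$, and let $(M^{2n},\omega)$ be a connected symplectic manifold. A *chart* of size $b_\varphi$ is a symplectic embedding $\varphi$ of a neighbourhood of $B(b_\varphi)$ into $M$. Thus the size of a chart can always be increased slightly. For $|a|\le b_\varphi$ put $T_\varphi(a)=\varphi(T(a))$.

Write $L\sim L'$ if a symplectomorphism of $M$ takes $L$ to $L'$, and $L\approx L'$ if a Hamiltonian one does. We call $M$ *tame* if it carries an almost complex structure that is uniformly $\omega$-tame with respect to a complete metric with curvature bounded above and injectivity radius bounded below. We call $M$ *aspherical* if $\omega$ and $c_1$ vanish on $\pi_2(M)$.

We prove the following results of Chekanov and Schlenk. Numbers refer to the arXiv version of [CS].

**Theorem A** ([CS, Theorem 1.3]). *Suppose $T_\varphi(a)\sim T_{\varphi'}(a')$.*

(i) *If $M$ is aspherical, then $\Gamma(a)=\Gamma(a')$.*

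(ii) *If $M$ is tame, $\|a\|\le b_\varphi$ and $\|a'\|\le b_{\varphi'}$, then $\underline a=\underline a'$ and $m(a)=m(a')$.*

**Theorem B** ([CS, Theorem 1.1]). *If $a\simeq a'$, a Hamiltonian isotopy moves $T(a)$ to $T(a')$ through tori contained in $B(\max(\|a\|,\|a'\|))$. If $a'$ is a permutation of $a$, the ball $B(|a|)$ suffices.*

Together they give the classification. Let $\mathcal E(b)$ denote the space of charts of size $b$.

**Theorem C** ([CS, Theorems 5.1 and 1.4]). *Let $M$ be tame and aspherical, and put $R=\max(\|a\|,\|a'\|)$. Assume one of the following.*

(a) *$\mathcal E(\min(b_\varphi,b_{\varphi'}))$ is path connected and $R\le\max(b_\varphi,b_{\varphi'})$.*

(b) *Every $\mathcal E(b)$ is path connected and $\mathcal E(R)\neq\varnothing$.*

(c) *$M$ has a forward complete Liouville vector field.*

*Then the conditions $a\simeq a'$, $\;T_\varphi(a)\sim T_{\varphi'}(a')$ and $T_\varphi(a)\approx T_{\varphi'}(a')$ are equivalent.*

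In case (c), the hypothesis $c_1|_{\pi_2(M)}=0$ is used but not stated in [CS, Theorem 1.4]. It is necessary. If $\omega$ is exact and $c_1$ takes a value $N>0$ on a sphere, then [CS, Theorem 1.5] gives $T_\varphi(c,\dots,c,c+d)\approx T_\varphi(c,\dots,c,c+d+Nc)$ for small $c$. We neither use nor reprove these counterexamples.

### Previous proofs

Chekanov [C1] proved the classification in $\mathbb C^n$. Brendel [B1] later recovered its isotopies from symmetric probes. To my knowledge, the only proofs of Theorems A–C are those of [CS]. They have two substantial steps.

1. **The displacement energy of $T_\varphi(a)$ is $\underline a$.** One chooses an almost complex structure adapted to the chart and controls the discs that leave the chart by a refinement of Lelong's inequality [CS, Lemma 2.2 and Appendix A]. The later work [B2, K] builds on this approach.
2. **Generating tuples can be joined by elementary moves without growing.** This is [CS, Appendix B]. It uses six lemmas, separate arguments in ranks one and two, and an induction on the length of the tuple.

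### What is new

- **Step 1 needs no area estimate when $\omega|_{\pi_2(M)}=0$** (Proposition 1). Put $c=\underline a$. The hypothesis $\|a\|\le b_\varphi$ gives the room to move $T_\varphi(a)\times T(c,\dots,c)$ to $T_\varphi(c,\dots,c)\times T(a)$ in $M\times\mathbb C^n$. Discs on $T_\varphi(c,\dots,c)$ have area in $c\mathbb Z$ for topological reasons, wherever they go in $M$.
- **Step 2 has a direct proof** (Lemma 4), with no induction on the length and no cases by rank.

The remaining steps follow [C1, CS] and are proved here in full. The classification is complete at the end of §5.

Section 6 proves Theorem A(ii) when $\omega|_{\pi_2(M)}\neq0$, a case the classification does not need. There I keep the area estimate of [CS], but reduce its proof to the inequality $k^2\ge k$ for integers. That section also deals with holomorphic spheres, which the arXiv version of [CS] omits, and for this it uses one further cited result.

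## 2. Background

We use the primitive $\lambda=\frac12\sum(x_j\,dy_j-y_j\,dx_j)=\sum\rho_j\,d\theta_j$ of the standard form. Here $\rho_j=\pi|z_j|^2$ and $\theta_j=\arg(z_j)/2\pi\in\mathbb R/\mathbb Z$. We also use the unitary rotations
$$R_t(z,w)=(z\cos t+w\sin t,\;-z\sin t+w\cos t),\qquad 0\le t\le\pi/2,$$
of $\mathbb C^2$. They preserve $\lambda$ and $|z|^2+|w|^2$, and they move $T(x,y)$ to $T(y,x)$.

The *displacement energy* $e(K)$ of a compact set $K$ is the infimum of the energy $\int_0^1(\max H_t-\min H_t)\,dt$ over compactly supported Hamiltonians whose time-one map moves $K$ off itself. It is invariant under symplectomorphisms. For compact sets $K,K'$ in two symplectic manifolds,
$$e(K\times K')\le e(K).\tag{1}$$
To see this, normalise $H_t$ so that it vanishes somewhere, and multiply it by a cut-off function with values in $[0,1]$ that equals $1$ near $K'$.

We use three textbook facts [MS, HZ].

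- **(S1)** Let $j_t$ be a smooth family of Lagrangian embeddings of a closed manifold into $\mathbb C^n$ with $[j_t^*\lambda]$ constant. Then a Hamiltonian isotopy carries the images along. A Hamiltonian isotopy of a compact set can be cut off outside any neighbourhood of its trace, and so can be transplanted by a chart.
- **(S2)** A path in $\mathcal E(b)$ is induced by a Hamiltonian isotopy of $M$. Any two charts agree near $0$ after one of them is composed with a Hamiltonian diffeomorphism.
- **(S3)** For every $\varepsilon>0$, the circle $T(c)$ is displaced by a Hamiltonian of energy less than $c+\varepsilon$ supported in the concentric disc of area $2c+\varepsilon$.

The only deep input in §§3–5 is the following theorem, on which [CS] also relies.

**Chekanov's inequality** [C2]. *Let $L$ be a closed Lagrangian submanifold of a tame manifold, and let $J$ be as in the definition of tameness. Suppose every nonconstant $J$-holomorphic sphere, and every nonconstant $J$-holomorphic disc with boundary on $L$, has area at least $c$. Then $e(L)\ge c$.*

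## 3. The invariants

A chart followed by a symplectomorphism is again a chart. So in Theorem A we may assume $T_\varphi(a)=T_{\varphi'}(a')$.

Let $u$ be a smooth disc in $M$ whose boundary lies on $T_\varphi(a)$ and has class $k\in\mathbb Z^n$. This boundary also bounds a disc in the chart, of area $\sum k_ja_j$ and Maslov index $2\sum k_j$. The two discs form a sphere $S$, and
$$\omega(u)=\sum k_ja_j+\omega(S),\qquad \mu(u)=2\sum k_j+2c_1(S).\tag{2}$$

**Proof of Theorem A(i).** By (2), the areas of the discs of Maslov index zero form the group $\{\sum k_ja_j:\sum k_j=0\}=\Gamma(a)$. So this group depends only on the torus. ∎

**Proposition 1.** *If $M$ is tame, $\omega|_{\pi_2(M)}=0$ and $\|a\|\le b_\varphi$, then $e(T_\varphi(a))=\underline a$.*

**Proof.** Put $c=\underline a$ and $\mathbf c=(c,\dots,c)\in\mathbb R^n$. We may assume $a_1=c$.

*Upper bound.* Take the Hamiltonian of (S3) in the variable $z_1$ and cut it off near $T(a_2,\dots,a_n)$ in the other variables. It is supported in $B(\|a\|+2\varepsilon)$, on which $\varphi$ is defined for small $\varepsilon$. Hence $e(T_\varphi(a))\le c$.

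*The exchange.* Consider $T(a)\times T(\mathbf c)\subset\mathbb C^n_z\times\mathbb C^n_w$. Apply the rotation $R_t$ to the pair $(z_1,w_1)$, then to $(z_2,w_2)$, and so on. During the $j$-th rotation, $\pi|z_j|^2\le a_j+c$. For $i\ne j$, the value $\pi|z_i|^2$ is $c$ or $a_i$, so it is at most $a_i$. Thus the torus stays in $B(\|a\|)\times\mathbb C^n$. Transplanting the isotopy by $\varphi\times\mathrm{id}$ gives
$$T_\varphi(a)\times T(\mathbf c)\;\approx\;T_\varphi(\mathbf c)\times T(a)\qquad\text{in }M\times\mathbb C^n.\tag{3}$$

*Lower bound.* Give $M\times\mathbb C^n$ the structure $J\oplus i$, where $J$ is any structure as in the definition of tameness. All spheres have area zero, so holomorphic spheres are constant.

A holomorphic disc with boundary on $T_\varphi(\mathbf c)\times T(a)$ has holomorphic components $u,v_1,\dots,v_n$ in $M,\mathbb C,\dots,\mathbb C$. Their areas are nonnegative. The area of $u$ lies in $c\mathbb Z$ by (2), and the area of $v_j$ lies in $a_j\mathbb Z$. So a nonconstant disc has area at least $c$. By (1), (3) and Chekanov's inequality,
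$$e(T_\varphi(a))\ \ge\ e\bigl(T_\varphi(a)\times T(\mathbf c)\bigr)\ =\ e\bigl(T_\varphi(\mathbf c)\times T(a)\bigr)\ \ge\ c.\qquad∎$$

(Bounding displacement energy through a discrete group of areas goes back to Polterovich [P]. The exchange makes this idea available even when the $a_j$ generate a dense subgroup of $\mathbb R$.)

Proposition 1 shows that a tame $M$ with $\omega|_{\pi_2(M)}=0$ has the following property.

> **(★)** If $T_\varphi(a)\sim T_{\varphi'}(a')$, $\|a\|\le b_\varphi$ and $\|a'\|\le b_{\varphi'}$, then $\underline a=\underline a'$.

The multiplicity is recovered by Chekanov's deformation argument [C1].

**Lemma 2.** *If $M$ has property (★), then the hypotheses of (★) also imply $m(a)=m(a')$.*

**Proof.** Assume $T_\varphi(a)=T_{\varphi'}(a')$. Enlarge both charts slightly, so that the size conditions hold for all vectors near $a$ and $a'$. The symplectic map $\chi=\varphi'^{-1}\circ\varphi$ is defined near $T(a)$ and takes $T(a)$ to $T(a')$.

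For small $s\in\mathbb R^n$, the torus $\chi(T(a+s))$ is $C^1$-close to $T(a')$. Being Lagrangian, it is a graph $\rho=a''+\nabla F(\theta)$, where $a''$ is its vector of $\lambda$-periods. Scaling $F$ to zero gives a Hamiltonian isotopy to $T(a'')$ that stays near $T(a')$.

The form $\chi^*\lambda-\lambda$ is closed near $T(a)$, so its periods on $T(a+s)$ do not depend on $s$. Hence $a''=a'+As$, where $A\in GL(n,\mathbb Z)$ is the isomorphism $H^1(T(a))\to H^1(T(a'))$ induced by $\chi^{-1}$. Now (★) gives
$$\min_j\,(a+s)_j=\min_j\,(a'+As)_j\qquad\text{for all small }s.$$
Near $s=0$ the left side has exactly $m(a)$ affine pieces. The right side has exactly $m(a')$, because $A$ is invertible. ∎

This proves Theorem A(ii) when $\omega|_{\pi_2(M)}=0$.

## 4. The isotopies

The rotations $R_t$ realise all permutations of the entries of $a$ inside $B(|a|)$. We need one more isotopy. It is the one of [CS, Lemma 4.1], written here as a single formula.

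**Lemma 3.** *For $c,x,y>0$, the tori $T(c,c+x,c+y)$ and $T(c,c+x+y,c+y)$ are Hamiltonian isotopic in $B(4c+x+2y)\subset\mathbb C^3$.*

**Proof.** The map
$$F(w_1,w_2,\theta)=\Bigl(e^{-2\pi i\theta}w_1,\ w_2,\ e^{2\pi i\theta}\sqrt{|w_1|^2+x/\pi}\Bigr)$$
embeds $\mathbb C^2\times\mathbb R/\mathbb Z$ in $\mathbb C^3$, and $F^*\lambda=\lambda+x\,d\theta$. So (S1) applies to the embeddings $(w,\theta)\mapsto F(R_tw,\theta)$ of $T(c,c+y)\times\mathbb R/\mathbb Z$.

Their images run from $T(c,c+y,c+x)$ to $T(c+y,c,c+x+y)$. Up to permutations these are the required tori. For $(w_1,w_2)\in R_tT(c,c+y)$,
$$\pi|F|^2=(2c+y)+\pi|w_1|^2+x\le2(2c+y)+x.\qquad∎$$

A *move* on a vector $x\in\mathbb R^k_{>0}$ either permutes its entries or replaces one entry $x_i$ by $x_i\pm x_j$, where $j\neq i$ and the result is positive. Moves are reversible and preserve the group generated by the entries.

**Lemma 4.** *If the entries of $d,d'\in\mathbb R^k_{>0}$ generate the same group $G$, then $d$ and $d'$ are joined by moves through vectors $x$ with $|x|\le\max(|d|,|d'|)$.*

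**Proof.** The group $G$ is free abelian of finite rank. Write the smallest of all the entries of $d$ and $d'$ as a positive integer multiple of a primitive element $t\in G$. Then $t>0$, no entry of $d$ or $d'$ is smaller than $t$, and $G/t\mathbb Z$ is free. Fix an isomorphism $G/t\mathbb Z\cong\mathbb Z^r$.

We move $x=d$, keeping $|x|\le|d|$, to a vector that depends only on $k$, $t$ and this isomorphism. Doing the same for $d'$ proves the lemma.

Write $t=\sum p_ix_i$ with $p_i\in\mathbb Z$. Steps 1 and 2 maintain this relation.

*Step 1: make the coefficients nonnegative.* Suppose some coefficient is negative. Since $t>0$, another is positive. Take the positions of a largest and of a smallest coefficient, and name them $i,j$ in such a way that $x_i\ge x_j$.

- If $x_i>x_j$, replace $x_i$ by $x_i-x_j$, and $p_j$ by $p_i+p_j$.
- If $x_i=x_j$, keep $x$ and replace $(p_i,p_j)$ by $(0,p_i+p_j)$.

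In both cases one or two extreme coefficients are replaced by integers strictly between the two extremes. So within $k$ repetitions either no negative coefficient is left, or the integer $\max p-\min p$ drops. The process therefore ends with all $p_i\ge0$. The entries of $x$ have only decreased.

*Step 2: make $t$ an entry.* While there are $i\ne j$ with $p_i\ge p_j>0$, replace $x_j$ by $x_i+x_j$, and $p_i$ by $p_i-p_j$. The new entry is at most $\sum p_lx_l=t\le d_j$, so $x\le d$ still holds entrywise. The sum $\sum p_l$ drops each time. We end with $t=p_ix_i$ for some $i$, and then $x_i=t$ because $t$ is primitive.

*Step 3: reduce modulo $t$.* Put $t$ first, and subtract it from the other entries until they all lie in $(0,t]$. From now on every entry will be at most $t$, so $|x|\le kt\le|d|$.

The vector $(t,x_2,\dots,x_k)$ is determined by the residues of $x_2,\dots,x_k$ in $G/t\mathbb Z=\mathbb Z^r$. View these residues as the rows of an integer matrix. The rows generate $\mathbb Z^r$. Every elementary row operation is realised by moves, as follows.

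Exchanging two rows is a move. If $x_j=t$, its row is zero, so negating or subtracting that row does nothing. Let $x_j<t$. To negate its row, use
$$(t,x_j)\to(t-x_j,\,x_j)\to(t-x_j,\,t)\to(t,\,t-x_j).$$
To subtract its row from that of $x_i$, one move suffices if $x_i>x_j$. If $x_i\le x_j$, use
$$(t,x_i,x_j)\to(t-x_j,\,x_i,\,x_j)\to(t-x_j,\;x_i+t-x_j,\;x_j)\to(t,\;x_i+t-x_j,\;x_j).$$
All the entries shown lie in $(0,t]$.

Since the rows generate $\mathbb Z^r$, integer row reduction brings the matrix to the identity matrix $I_r$ followed by zero rows. The corresponding vector is the required one. ∎

**Proof of Theorem B.** Put $c=\underline a$ and $k=n-m(a)$. If $k=0$, then $a=a'$. Otherwise, for $x\in\mathbb R^k_{>0}$ set
$$a(x)=(c,\dots,c,\,c+x_1,\dots,c+x_k),\qquad\text{so that}\qquad\|a(x)\|=(n+1)c+|x|.$$
After permutations, $a=a(d)$ and $a'=a(d')$, where the entries of $d$ and of $d'$ both generate $\Gamma(a)$.

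Suppose $x'$ arises from $x$ by adding $x_j$ to $x_i$. Apply Lemma 3 to the circles of areas $c$, $c+x_i$, $c+x_j$, and leave the other circles fixed. This joins $T(a(x))$ to $T(a(x'))$ inside $B(\|a(x')\|)$. A subtraction is the reverse of an addition. So every move in the path of Lemma 4 is realised inside $B(\max(\|a\|,\|a'\|))$. ∎

## 5. The classification

**Proof of Theorem C.** First, (c) implies (b). If $f_s$ is the Liouville flow, then $\varphi_s(z)=f_{2s}(\varphi(e^{-s}z))$ is a chart of size $e^{2s}b_\varphi$ for every $s\ge0$. So charts of all sizes exist. If two charts $\varphi,\psi\in\mathcal E(b)$ agree near $0$, then $\varphi_s=\psi_s$ on $B(b)$ for large $s$. By (S2), $\mathcal E(b)$ is therefore path connected.

Next, (S2) lets us move both tori into one chart of size at least $R$, keeping their parameters $a$ and $a'$. In case (a), join the smaller chart to the restriction of the larger one. In case (b), join $\varphi|_{B(|a|)}$ and $\varphi'|_{B(|a'|)}$ to restrictions of one chart of size $R$.

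So we may assume $\varphi=\varphi'$ and $b_\varphi\ge R$. If $a\simeq a'$, then $T_\varphi(a)\approx T_\varphi(a')$ by Theorem B and (S1). This implies $T_\varphi(a)\sim T_\varphi(a')$, which implies $a\simeq a'$ by §3. ∎

**Remark (sharpness).** [CS, Theorem 1.2] says that the ball in Theorem B cannot be made smaller when $|a|\neq|a'|$. This also follows from Proposition 1, by the lifting trick of [AM, B1].

Suppose $|a|>|a'|$ and the two tori are Hamiltonian isotopic in $B(b)$, where $b<\max(\|a\|,\|a'\|)$. Proposition 1 in $\mathbb C^n$ gives $\underline a=\underline a'$, so we can choose $q$ with $b<q<\|a\|$. The embedding
$$(z,\theta)\mapsto e^{2\pi i\theta}\bigl(z,\sqrt{q/\pi-|z|^2}\bigr)$$
pulls $\lambda$ back to $\lambda+q\,d\theta$. By (S1), $T(a,q-|a|)\approx T(a',q-|a'|)$ in $\mathbb C^{n+1}$. But $q-|a|$ is smaller than every entry of $(a',q-|a'|)$, which contradicts Proposition 1.

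## 6. Theorem A(ii) for every tame manifold

By Lemma 2 it suffices to prove (★). Enlarge the chart so that $b=b_\varphi>\|a\|$. Choose an $\omega$-tame $J$ that is standard on $\varphi(B(b))$ and equals the given tame structure outside a compact set. This is possible because the tame complex structures on a symplectic vector space form a contractible space.

A *stable disc* is a connected nodal $J$-holomorphic disc, possibly with sphere components.

**Lemma 5.** *A stable disc $u$ with boundary on $T_\varphi(a)$ that leaves $\varphi(B(b))$ has area at least $b-|a|$.*

**Proof.** Over the chart, regard $u$ as a holomorphic curve in $\mathbb C^n$, and let $h$ be the restriction of $\pi|z|^2$ to it. By connectedness and Sard's theorem, for almost every $s\in(|a|,b)$ the level $h=s$ is a nonempty union of regular circles. Let $\gamma$ be one of them.

The vector $-i\dot\gamma$ is tangent to the curve and normal to $\gamma$, and $dh(-i\dot\gamma)=4\pi\lambda(\dot\gamma)$. Hence $\lambda(\dot\gamma)\ne0$. Parametrise $\gamma$ by $\tau\in\mathbb R/\ell\mathbb Z$ so that $\lambda(\dot\gamma)=1$. Then $|\nabla h|=4\pi/|\dot\gamma|$.

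Write $\gamma=\sum_{k\in\mathbb Z}c_ke^{2\pi ik\tau/\ell}$ with $c_k\in\mathbb C^n$. Then $\ell=\int_\gamma\lambda=\pi\sum k|c_k|^2$, and so
$$\int_0^\ell\frac{|\dot\gamma|}{|\nabla h|}\,d\tau=\frac1{4\pi}\int_0^\ell|\dot\gamma|^2\,d\tau=\frac\pi\ell\sum k^2|c_k|^2\ \ge\ \frac\pi\ell\sum k|c_k|^2=1 .$$
By the coarea formula, integrating over $s$ gives the claim. ∎

Since $b-|a|>\underline a$, every stable disc of area at most $\underline a$ lies in the chart. There its sphere components are constant. The $j$-th coordinate of each disc component is a scaled Blaschke product, whose area is $a_j$ times its degree. Thus:

> **(4)** The least area of a nonconstant stable disc on $T_\varphi(a)$ is $\underline a$. It is attained exactly by the coordinate discs in the directions $j$ with $a_j=\underline a$.

The arXiv version of [CS] quotes Chekanov's inequality with discs only. Granting that form, (4) and the upper bound in Proposition 1, which holds in every $M$, give $e(T_\varphi(a))=\underline a$ and hence (★).

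However, the theorem in [C2] also involves spheres. It yields this conclusion when $M$ has no nonconstant $J$-spheres of area less than $\underline a$; compare [B2, Proposition 1.14]. To avoid any assumption on spheres, we replace $e$ by the following invariant.

**The invariant Ψ** (Shelukhin–Tonkonog–Vianna [STV, §1.2 and §4]). *Let $L$ be a closed oriented spin Lagrangian submanifold. Let $\Psi(L)\in(0,\infty]$ be the least area of a class $\beta$ for which some symmetrised operation $\mathfrak m_{k,\beta}$, $k\ge0$, of the Fukaya algebra is nonzero on $H^{\mathrm{odd}}(L;\mathbb R)$. Then $\Psi(L)$ does not depend on $J$.*

This rests on the construction of the Fukaya algebra in [FOOO], which allows sphere bubbles. For noncompact $M$, tameness supplies the Gromov compactness that the construction needs, since we change $J$ only on compact sets.

By (4), $\Psi(T_\varphi(a))\ge\underline a$. Now let $\beta$ be the class of a coordinate disc of area $\underline a$. By (4), the only stable discs in class $\beta$ are the coordinate discs in that direction. They are regular, because the linearised problem splits into line bundles of Maslov indices $2,0,\dots,0$ (compare [CO]). Exactly one of them passes through each point of the torus, and boundary evaluation is a diffeomorphism. Hence $\mathfrak m_{0,\beta}=\pm1\in H^0(T_\varphi(a);\mathbb R)$.

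So $\Psi(T_\varphi(a))=\underline a$, for any spin structure. If $T_\varphi(a)=T_{\varphi'}(a')$, the same computation in the chart $\varphi'$ gives $\underline a=\underline a'$. This proves (★) and completes the proof of Theorem A. ∎

A chart in an open subset of a tame manifold is also a chart in that manifold. So the reduction to $T_\varphi(a)=T_{\varphi'}(a')$ extends Theorems A and C to open subsets of tame manifolds, the setting of the journal version of [CS].
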